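# Exact finite-time scaling of the order parameter in the superintegrable quantum chiral clock model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we prove finite-time scaling for the order parameter of the $\mathbb Z_N$ quantum chiral clock model on its superintegrable line. In chiral clock chains this scaling has so far rested on numerical data collapse. When the transverse field of the infinite chain is ramped at rate $R$ out of the ordered state, we show that $\langle Z^l\rangle=R^{\beta/2}[F(gR^{-1/2})+o(1)]$, where $g$ is the distance to the self-dual point and $\beta=l(N-l)/2N^2$. The scaling function $F$ is an explicit Fredholm determinant and does not depend on the early part of the ramp. It has no zero for $g\le0$, so the order left at $g=0$ decays exactly as $R^{1/18}$ for $N=3$. We also obtain the first nonadiabatic correction, which is a rotation of the order parameter caused by the chirality. Since the three-state ground state has an incommensurate phase, the theorem also shows that a perfect collapse does not by itself imply a direct transition.

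## I. Introduction

How an isolated quantum system falls out of equilibrium near a critical point is a basic question of many-body dynamics, and Rydberg arrays now address it in the laboratory [2]. The standard answer is the Kibble-Zurek mechanism (KZM) [3] and its extension to full scaling forms, the finite-time scaling (FTS) theory [4].

The quantum chiral clock model (QCCM) is a demanding test of these hypotheses, because its transition is not conformal [5]. Huang and Yin [1] simulated the driven three-state chain. They found that the order parameter obeys FTS, estimated $\beta$ and $\delta$, and read the collapse as support for a direct transition. Soto Garcia and Chepiga [6] carried the method over to Rydberg chains, and Guo and Swingle [7] estimated the static exponents by entanglement renormalization. These results are all numerical.

Exact results are scarce because the order parameter is not a sum over independent modes. For the Ising chain, Ref. [8] computed Kibble-Zurek scaling functions and displayed the collapse of spin correlations. Ref. [9] gave a Fredholm formula for the Ising order parameter under any drive. For the superintegrable chiral chain [10], the equilibrium order parameter is known [11], as are finite-size spin matrix elements and a determinant for their sum [12,13]. Lychkovskiy [14] solved the dynamics of operators in the Onsager algebra, which does not contain the order parameter. We know of no proof of the FTS limit of the order parameter in any of these chains, even for $N=2$.

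In this paper we give such a proof for every $N$ on the superintegrable line and identify the scaling function. For $N=3$ this is the Hamiltonian of Ref. [1] with chiral angles $\phi=\theta=\pi/6$. The nonintegrable line $\phi=0$ simulated there is not covered.

Section II introduces the model and a determinant formula. Section III recalls the FTS form and sets up the scaling limit. Section IV states and proves the main theorem, and Sec. V computes the phase of the order parameter. Section VI is a summary. The supporting proofs are in the appendices.

## II. Model and method

### A. $\mathbb Z_N$ quantum chiral clock model

Each site of an infinite chain carries operators with $Z_j^N=X_j^N=1$ and $Z_jX_j=\omega X_jZ_j$, where $\omega=e^{2\pi i/N}$. Define $q_j$ and $n_j$, with eigenvalues in $\{0,\dots,N-1\}$, by $X_j=\omega^{q_j}$ and $Z_j^\dagger Z_{j+1}=\omega^{n_j}$. The superintegrable chain is

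$$H=2(A_0+\lambda A_1),\qquad A_0=\frac1N\sum_jn_j,\qquad A_1=\frac1N\sum_jq_j. \tag{1}$$

For $N=2$ this is the Ising chain. For $N=3$ it equals, up to a constant,

$$-f\sum_jX_je^{-i\phi}-J\sum_jZ_j^\dagger Z_{j+1}e^{-i\theta}+{\rm h.c.}, \tag{2}$$

with $\phi=\theta=\pi/6$, $J=2/(3\sqrt3)$ and $f=\lambda J$.

At time $t_0$ the chain is in the state $|0\rangle$ with all $Z_j=1$, a ground state for $\lambda=0$. Fix $1\le l<N$ and put

$$S=Z_0^l,\qquad m(t)=\langle S\rangle_t,\qquad a=l/N,\qquad \beta=a(1-a)/2.$$

A term of $A_1$ changes $n_{j-1}+n_j$ by $0$ or $\pm N$, and a term of $A_0$ does the same to $q_j+q_{j+1}$. The operator $S$ changes $q_0$ by $-l$ or $N-l$. Hence [10,12]

$${\rm ad}_{A_0}^3A_1={\rm ad}_{A_0}A_1,\qquad {\rm ad}_{A_1}^3A_0={\rm ad}_{A_1}A_0, \tag{3}$$

$${\rm ad}_{A_0}S=0,\qquad({\rm ad}_{A_1}+a)({\rm ad}_{A_1}+a-1)S=0. \tag{4}$$

### B. Analytic method and setup

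The Lie algebra defined by (3) is the Onsager algebra $\mathfrak o$. It is realized faithfully [15] by the matrix functions

$$Y_0=-\tfrac12\sigma^z,\qquad Y_1=\tfrac12(\cos\alpha\,\sigma^z-\sin\alpha\,\sigma^x),\qquad 0\le\alpha\le\pi. \tag{5}$$

A drive $\lambda(t)$ therefore defines a family of two-level systems,

$$i\partial_t\psi=-\boldsymbol\Omega\cdot\boldsymbol\sigma\,\psi,\qquad \boldsymbol\Omega=(\lambda\sin\alpha,\,0,\,1-\lambda\cos\alpha),\qquad\psi(t_0)={\uparrow}=(1,0)^T. \tag{6}$$

The Bloch vector $\mathbf n=\psi^\dagger\boldsymbol\sigma\psi$ obeys $\partial_t\mathbf n=2\mathbf n\times\boldsymbol\Omega$. Put $p=e^x=\tan(\alpha/2)$. For $\lambda<1$ the ground state of (6) is

$$\psi^{\rm eq}_\lambda=\Big(\cos\frac\gamma2,\sin\frac\gamma2\Big)^T,\qquad\gamma=\arctan\frac p\mu-\frac\alpha2,\qquad\mu=\frac{1-\lambda}{1+\lambda}.$$

Fix $w\in(a,1)$. On $L^2(\mathbb R,dx)$ define convolution operators $b_1,b_2$ by the principal-value kernels

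$$b_j(x,x')=\cos\pi a\;\delta(x-x')-\frac{\sin\pi a}{\pi}\,\frac{e^{(j-1-w)(x-x')}}{\sinh(x-x')}. \tag{7}$$

With $\zeta=\pi(w+ik)/2$, their Fourier symbols are

$$b_1(k)=\frac{\cos(\zeta-\pi a)}{\cos\zeta},\qquad b_2(k)=\frac{\sin(\zeta-\pi a)}{\sin\zeta}. \tag{8}$$

Write $\mathcal B={\rm diag}(b_1,b_2)$ and $K=b_2-b_1$.

Let $\mathcal S$ be the Banach algebra of $C^2$ functions of $x$ whose first two derivatives are $O(e^{-|x|})$. It contains every smooth function of $\alpha$. Let $\psi=(u,v)^T$ have entries in $\mathcal S$ and be nonzero on $[-\infty,\infty]$. Set $\tilde\psi=(\tilde u,\tilde v)=\psi^\dagger/(\psi^\dagger\psi)$ and

$$T[\psi]=\tilde\psi\mathcal B\psi=b_1+\tilde\psi[b_1,\psi]+\tilde vKv, \tag{9}$$

where functions act by multiplication. If $v(\pm\infty)=0$, then $T[\psi]-b_1$ is trace class (Appendix A), and we define $\mathcal D[\psi]=\det(b_1^{-1}T[\psi])$.

**Proposition 1.**

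(i) For $\chi\in\mathcal S$, $\ \mathcal D[e^\chi\psi]=e^{a[\chi(\infty)-\chi(-\infty)]}\,\mathcal D[\psi]$.

(ii) For any bounded, piecewise continuous drive, the solution of (6) gives
$$m(t)=\exp\Big(-2ia\int_{t_0}^t\lambda\,dt'\Big)\,\mathcal D[\psi(t)].$$

(iii) $\mathcal D[\psi_\lambda^{\rm eq}]=(1-\lambda^2)^\beta$ for $0\le\lambda<1$.

(iv) If $\psi$ is a unit vector with $u\ge|v|$ everywhere, then $T[\psi]$ is invertible. The norm of the inverse is bounded in terms of $a$, $w$ and $\sup(|\psi'|+|\psi''|)$.

The proofs are in Appendices A–C. Part (ii) is an infinite-volume, real-time counterpart of Baxter's determinant [12]. We derive it separately because the uniqueness theorem of Ref. [13] assumes generic mode angles. Part (iii) recovers the known equilibrium formula [11].

## III. The KZM and the FTS

Let $g=\lambda-1=Rt$. The KZM predicts that adiabaticity fails at $|g|\sim R^{1/\nu r}$, with $r=z+1/\nu$. The FTS hypothesis is

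$$m=R^{\beta/\nu r}F(gR^{-1/\nu r}). \tag{10}$$

The anisotropic exponents of the superintegrable model are $\nu=2/N$ and $z=N/2$ [16], so the prediction is $\nu r=2$.

Accordingly, set
$$\rho=\sqrt R,\qquad s=g/\rho,\qquad P=2p/\rho.$$
Near $\alpha=0$, Eq. (6) becomes the Landau-Zener problem $i\partial_s\psi=(s\sigma^z-P\sigma^x)\psi$. Its solution aligned with $\uparrow$ at $s=-\infty$ is proportional to

$$\Big(D_{-iP^2/2}(y),\ \tfrac{e^{i\pi/4}}{\sqrt2}\,P\,D_{-1-iP^2/2}(y)\Big)^T,\qquad y=-\sqrt2\,e^{i\pi/4}s, \tag{11}$$

where $D$ is the parabolic cylinder function [23]. Let $\mathbf n^{\rm LZ}(P,s)$ be its unit Bloch vector, and let $E=\sqrt{P^2+s^2}$. We write $\lesssim$ for a bound up to a constant independent of $R$ and $x$.

**Lemma 2.** Fix $j,k\ge0$. In the region $s\le2P$, $E\ge1$,

$$\Big|\partial_s^j(P\partial_P)^k\Big(\mathbf n^{\rm LZ}-\frac{(P,0,-s)}E-\frac{(0,P,0)}{2E^3}\Big)\Big|\lesssim\frac{P}{E^{5+j}}. \tag{12}$$

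For bounded $P$ and $s$,

$$\big|\partial_s^j(P\partial_P)^k\big(\mathbf n^{\rm LZ}-(0,0,1)\big)\big|\lesssim P. \tag{13}$$

Moreover $n_z^{\rm LZ}\ge0$ for $s\le0$.

The proof is in Appendix D.

Let $\psi_s(P)$ be the unit vector along (11), with its phase fixed as follows. For $s\le0$ its first component is positive. For $s>0$ it is continued by parallel transport, $\partial_s\psi_s=(\partial_sQ_s)\psi_s$, where $Q_s$ projects onto (11). Let
$$\psi_*(P)=\big(\cos\tfrac12\arctan P,\ \sin\tfrac12\arctan P\big)^T.$$

By Lemma 2, both vectors lie in $\mathcal S$ as functions of $\log P$, and $\psi_s$ is continuous in $s$. Both equal $\uparrow$ at $P=0$ and $(1,1)^T/\sqrt2$ at $P=\infty$. Since $\mathcal B$ commutes with translations, we may use $\log P$ in place of $x$. By (9) and Appendix A, $T[\psi_s]-T[\psi_*]$ is trace class. We define

$$F(s)=2^\beta\det\big(T[\psi_*]^{-1}T[\psi_s]\big). \tag{14}$$

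## IV. Results

### A. FTS under a ramp of the transverse field

Let $\lambda(t)=\Lambda(Rt)$. We assume that $\Lambda$ is continuous, nondecreasing and piecewise $C^2$, that it starts from $0$, and that $\Lambda(\tau)=1+\tau$ near $\tau=0$. The plain linear ramp from $\lambda=0$ is one example.

**Theorem.** For every $N\ge2$ and $1\le l<N$, as $R\to0$,

$$m=R^{\beta/2}\big[F(gR^{-1/2})+o(1)\big],\qquad\beta=\frac{l(N-l)}{2N^2}, \tag{15}$$

uniformly for $gR^{-1/2}$ in compact sets. The function $F$ is continuous, is independent of $\Lambda$, and has no zero on $s\le0$. As $s\to-\infty$,

$$F(s)=(2|s|)^\beta\Big[1-\frac{i\,a(1-a)(1-2a)}{12s^2}+O(s^{-4})\Big]. \tag{16}$$

In particular, at $g=0$ the ratio $|m|/R^{\beta/2}$ tends to a nonzero constant. Equation (16) is proved in Sec. V, and the remaining claims are proved next.

### B. Proof of the scaling form

Fix $s_0$ and let $|s|\le s_0$. Let $O(\vartheta)$ be the rotation about the $y$ axis that lowers the polar angle by $\vartheta$. The matrix $\mathcal R=e^{i\alpha\sigma^y/4}$ acts on Bloch vectors as $O(\alpha/2)$.

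*Step 1: separation of the two scales.* This step is in the spirit of Szegő-Widom asymptotics [18]. Let $\psi(P)\in\mathcal S$ be a unit vector with the same limits as $\psi_*$. We claim that

$$\mathcal D[\mathcal R\psi]=(2\rho)^\beta\big[\det(T[\psi_*]^{-1}T[\psi])+o(1)\big]. \tag{17}$$

The vector $\mathcal R\psi_*$ is the equilibrium state with $\mu=\rho/2$. Proposition 1(iii) therefore gives $\mathcal D[\mathcal R\psi_*]=(2\rho)^\beta(1+\rho/2)^{-2\beta}$.

In the variable $\log P$, the operator $\mathcal R$ tends strongly to $1$. So $T_0=T[\mathcal R\psi_*]$ tends strongly to $T[\psi_*]$. By Proposition 1(iv) the inverses are uniformly bounded, and hence they also converge strongly.

Put $d=\psi-\psi_*$ and $\mathcal E=\mathcal R^\dagger[b_1,\mathcal R]+\mathcal R^\dagger{\rm diag}(0,K)\mathcal R$. Then

$$T[\mathcal R\psi]-T_0=\psi^\dagger[b_1,\psi]-\psi_*^\dagger[b_1,\psi_*]+d^\dagger\mathcal E\psi+\psi_*^\dagger\mathcal Ed.$$

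The commutator $[b_1,\mathcal R]$ is a fixed trace-class operator translated towards $+\infty$, where $d$ vanishes. Its contribution therefore tends to zero in trace norm. Since $dK$ and $Kd$ are trace class, the other terms converge in trace norm to their values at $\mathcal R=1$.

Thus $T_0^{-1}T[\mathcal R\psi]-1$ converges in trace norm, which proves (17). The displayed expression is locally Lipschitz in $\psi$, uniformly in $\rho$, so (17) is uniform on compact subsets of $\mathcal S$.

*Step 2: approximation of the driven state.* Put $\psi^{\rm ap}=\mathcal R\psi_s$, whose Bloch vector is $\mathbf n^{\rm ap}=O(\alpha/2)\mathbf n^{\rm LZ}(P,s)$. We claim that, for $j=1,2$,

$$|\mathbf n-\mathbf n^{\rm ap}|\lesssim\frac{\rho P}{1+P^2},\qquad|\partial_x^j\mathbf n|+|\partial_x^j\psi^{\rm ap}|\lesssim R^{1-j}\min(1,P,1/p). \tag{18}$$

As long as $|\boldsymbol\Omega|$ stays bounded below, write $\mathbf n=\hat{\boldsymbol\Omega}+\mathbf n_1+\mathbf r$, with $\hat{\boldsymbol\Omega}=\boldsymbol\Omega/|\boldsymbol\Omega|$ and $\mathbf n_1=\boldsymbol\Omega\times\partial_t\hat{\boldsymbol\Omega}/2|\boldsymbol\Omega|^2$. Then
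$$\partial_t\mathbf r=2\mathbf r\times\boldsymbol\Omega-\partial_t\mathbf n_1.$$
Here $\mathbf n_1=O(R\sin\alpha)$ and $\partial_t\mathbf n_1=O(R^2\sin\alpha)$, and $\mathbf n_1$ jumps by $O(R\sin\alpha)$ at $t_0$ and at the corners of $\Lambda$. The same bounds hold for the $x$ derivatives. The ramp lasts a time $O(1/R)$, so Duhamel's formula gives

$$|\partial_x^j(\mathbf n-\hat{\boldsymbol\Omega})|\lesssim R^{1-j}\sin\alpha,\qquad j=0,1,2. \tag{19}$$

This covers $\alpha\ge\pi/2$ throughout. It also covers every $\alpha$ up to the start of the linear stage.

For $\alpha\le\pi/2$ we use the exact identity

$$\boldsymbol\Omega=\rho\,O(\alpha)(P',0,-s'),\qquad P'=\frac{\sin\alpha}\rho=P\cos^2\frac\alpha2,\qquad s'=s+P'\tan\frac\alpha2.$$

It shows that $O(\alpha)\mathbf n^{\rm LZ}(P',s')$ solves the Bloch equation during the linear stage. At the start of that stage $E\gtrsim1/\rho$, so by (12) this solution also satisfies (19). Its difference from $\mathbf n$ solves the same linear equation, and so remains bounded by the right side of (19). The derivative bounds in (18) now follow from Lemma 2 and $\partial_x=\cos\alpha\,P'\partial_{P'}+P'\sin\alpha\,\partial_{s'}$.

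For the first bound in (18), note that $R\sin\alpha\lesssim\rho P/(1+P^2)$, and consider two cases.

- If $P\le2s_0+2$, then $\alpha\le\rho P$ and $|\log(P'/P)|+|s'-s|\lesssim\rho$. By (13), the vectors $O(\alpha)\mathbf n^{\rm LZ}(P',s')$ and $\mathbf n^{\rm ap}$ differ by $O(\rho P)$.

- If $P>2s_0+2$, the leading terms of $\mathbf n$ and $\mathbf n^{\rm ap}$ have polar angles $\arg[-s+iP(1+\rho s/2)]-\alpha/2$ and $\arg(-s+iP)-\alpha/2$. These differ by $O(\rho/P)$. The corrections in (12) are $O(P^{-2})$, with gradient $O(P^{-3})$. For $\alpha\ge\pi/2$ this is already $O(\rho/P)$. For $\alpha\le\pi/2$ their arguments differ by $O(\alpha P)$ and their rotations by $\alpha/2$, so they differ by $O(\alpha P^{-2})=O(\rho/P)$.

This proves (18).

*Step 3: stability of the determinant.* For small $R$, exactly one vector $\Psi=\psi^{\rm ap}+\eta$ is parallel to the true state and satisfies $\psi^{{\rm ap}\dagger}\eta=0$. The vector $\eta$ is a smooth function of $\psi^{\rm ap}$ and $\mathbf n$, and $|\eta|\lesssim|\mathbf n-\mathbf n^{\rm ap}|$. In the norms of Appendix A, (18) gives

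$$\|\eta\|_\infty\le\|\eta\|_\bullet\lesssim\rho,\qquad\|\eta\|_{2,1}\lesssim\rho^{-2}\log(1/\rho).$$

The commutator $[b_1,\eta]$ need not be small in trace norm. However, orthogonality gives the identity
$$\psi^{{\rm ap}\dagger}[b_1,\eta]=[\psi^{{\rm ap}\dagger},b_1]\,\eta.$$
Consequently every term of $T[\Psi]-T[\psi^{\rm ap}]$ obtained from (9) carries a factor $O(|\eta|)$ outside any commutator. Also $\|[b_1,\psi^{\rm ap}]\|_1\lesssim1$, because $\psi^{\rm ap}$ is a product of two translates of functions bounded in $\mathcal S$. By (A1) and (A2),

$$\|T[\Psi]-T[\psi^{\rm ap}]\|_1\lesssim\|\eta\|_\infty\big(1+\|[b_1,\eta]\|_1\big)+\|\eta\|_\bullet\lesssim\sqrt{\rho\log(1/\rho)}.$$

Since $T_0^{-1}$ is uniformly bounded, Step 1 gives $\mathcal D[\Psi]=\rho^\beta[F(s)+o(1)]$.

*Step 4: the phase.* It remains to show that $m=\mathcal D[\Psi]$. Suppose that $\chi(x,t)$ is continuous for $x\in[-\infty,\infty]$, vanishes at $t_0$, and makes $e^{-\chi}\psi={\uparrow}$ at $x=\pm\infty$. Equation (6) at $\alpha=0,\pi$ gives $\chi(\infty)-\chi(-\infty)=2i\int\lambda\,dt'$. Parts (i) and (ii) of Proposition 1 then give $m=\mathcal D[e^{-\chi}\psi]$.

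For $\lambda\le1$ we may take $e^\chi=u$. Indeed, the angle between $\mathbf n$ and $\hat{\boldsymbol\Omega}$ cannot exceed the total angle through which $\hat{\boldsymbol\Omega}$ has turned. That angle is $\gamma<\pi/2$, so $\mathbf n$ never reaches the south pole and $u\ne0$.

Write $\psi_s=(u_s,v_s)^T$. For $-s_0\le s\le0$, the first component of $\Psi$ is
$$u_s\cos(\alpha/4)+v_s\sin(\alpha/4)+O(\rho).$$
Its real part is positive, because $u_s\ge|v_s|$ everywhere and $v_s=u_s+O(\rho)$ for $\alpha\ge\pi/2$. Its logarithm thus vanishes at both ends, so $\mathcal D[\Psi]=\mathcal D[\psi/u]=m$. For $s>0$ the vector $\Psi$ continues this family continuously in time, with ends equal to $\uparrow$. This proves (15).

*Step 5: absence of zeros.* For $s\le0$, Lemma 2 gives $u_s\ge|v_s|$. By Proposition 1(iv), $T[\psi_s]$ is invertible, so $F(s)\ne0$. Continuity of $F$ follows from that of $\psi_s$. ∎

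### C. Table of critical exponents

The last two columns below are the exponents established by the theorem. In the first three rows, $\beta$, $\nu$ and $z$ are the known equilibrium values [11,16]. The last row lists the fits of Ref. [1], which concern a different point of the phase diagram.

| Chain | $\beta$ | $\nu$ | $z$ | $1/\nu r$ | $\beta/\nu r$ |
|---|---|---|---|---|---|
| $N=2$ | $1/8$ | $1$ | $1$ | $1/2$ | $1/16$ |
| $N=3$, $\phi=\theta=\pi/6$ | $1/9$ | $2/3$ | $3/2$ | $1/2$ | $1/18$ |
| general $N$, $l$ | $l(N-l)/2N^2$ | $2/N$ | $N/2$ | $1/2$ | $l(N-l)/4N^2$ |
| $N=3$, $\phi=0$, $\theta=\pi/8$ [1] | $0.063(3)$ | $0.81(5)$ | $1.22(8)$ | $0.5039$ | $0.0317$ |

Thus (10) holds with the predicted exponents, including for odd $N$, where $z$ is not an integer. The order parameter tests $z$ only through the product $z\nu$.

For $N=3$, the ground state of (1) leaves the ordered phase at $\lambda\approx0.90$, through a level crossing into an incommensurate phase [17]. The drive cannot reach the crossing levels, which lie in other representations of $\mathfrak o$. The collapse (15) is nevertheless asymptotically exact about the single point $\lambda=1$.

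FTS alone therefore cannot exclude an intermediate phase. This mechanism relies on integrability, and it does not contradict the conclusion of Ref. [1] for $\phi=0$.

## V. Phase of the order parameter

We now prove (16). Apply (17) to $\psi_*(P/|s|)$, for which $\mathcal R\psi$ is the equilibrium state with $\mu=\rho|s|/2$. The determinant in (17) is then $|s|^\beta$. After a translation this gives

$$F(s)=(2|s|)^\beta\det\big(T_*^{-1}T[\psi_s(|s|P)]\big),\qquad T_*=T[\psi_*].$$

By (17) and Proposition 1(i), this determinant is unchanged by a phase factor whose logarithm vanishes at both ends. By (12), we may therefore replace $\psi_s(|s|P)$ by
$$\psi_*+\xi\psi^\perp+O(s^{-4}),\qquad \psi^\perp=-i\sigma^y\psi_*,\qquad \xi=\frac{iP}{4s^2E^3}.$$
In this section $E=\sqrt{1+P^2}$, and the error is measured in $\|\cdot\|_{2,1}$. By (9), (A1) and (A2), the determinant equals

$$1+{\rm tr}\,T_*^{-1}(B\xi+\bar\xi C)+O(s^{-4}),\qquad B=\psi_*^\dagger\mathcal B\psi^\perp,\quad C=\psi^{\perp\dagger}\mathcal B\psi_*.$$

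Change variables unitarily to $L^2((1,\infty),dE)$, and put $W=P^{-w}\sqrt{E+1}$ and $\Theta=\sqrt{(E+1)/(E-1)}$. Apart from a common factor $W(E)/W(E')$, the kernels are

$$T_*:\ \cos\pi a\,\delta(E-E')-\frac{\sin\pi a}{\pi(E-E')},\qquad B:\ -\frac{\sin\pi a}\pi\frac{\Theta(E')}{E+E'},\qquad C:\ -\frac{\sin\pi a}\pi\frac{\Theta(E)^{-1}}{E+E'}.$$

We use the standard integral
$${\rm p.v.}\!\int_0^\infty\frac{y^a\,dy}{(y+y_1)(y_0-y)}=\frac{\pi}{y_0+y_1}\Big(y_0^a\cot\pi a-\frac{y_1^a}{\sin\pi a}\Big).$$
It shows that the first kernel maps the function $[(E-1)/(E'+1)]^a/(E+E')$ of $E$ to $1/(E+E')$. The transposed kernel does the same with $a\to-a$. These functions, multiplied by $W$ and $W^{-1}$ respectively, are square integrable because $a<w<1$.

The diagonals of $T_*^{-1}B$ and $CT_*^{-1}$ are therefore $-\sin(\pi a)\,\Theta^{\pm(1-2a)}/2\pi E$. Substituting $y=\pm1/E$ in the two resulting integrals gives

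$${\rm tr}\,T_*^{-1}(B\xi+\bar\xi C)=-\frac{i\sin\pi a}{8\pi s^2}\int_{-1}^1y(1+y)^{1-a}(1-y)^a\,dy=-\frac{i\,a(1-a)(1-2a)}{12s^2}.$$

This proves (16). ∎

The correction vanishes for the Ising chain. For $N=3$ and $l=1$, it rotates the order parameter by the angle $-R/(162g^2)$ on the adiabatic side of the scaling regime.

## VI. Summary

We have proved the FTS form of the order parameter in the superintegrable $\mathbb Z_N$ QCCM. The exponents are exact, the scaling function is explicit, and its value at the critical point is nonzero. The leading nonadiabatic correction is a universal phase. We have not treated the line $\phi=0$, a longitudinal field, or thermal initial states. In particular, $\delta$ and the hyperscaling question raised in Ref. [1] are not settled here.

## Appendix A: Trace estimates and Proposition 1(i), (iv)

Let $\|\cdot\|_1$ be the trace norm, and put
$$\|h\|_\bullet=\sum_n\sup_{[n,n+1]}|h|,\qquad \|h\|_{2,1}=\int(|h|+|h'|+|h''|)\,dx.$$
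Note that $\|h\|_\bullet\lesssim\|h\|_{2,1}$.

The trace norm of a kernel on a unit square is bounded by a constant times its $C^1$ norm. The kernel of $K$ is smooth and decays exponentially in $|x-x'|$. Summing over squares gives

$$\|hK\|_1+\|Kh\|_1\lesssim\|h\|_\bullet. \tag{A1}$$

The same argument shows that $[b_1,h]$ is trace class when $h$ is a smooth step.

Now let $h$ be supported in an interval of length $2$. Up to terms of trace norm $O(\sup|h|)$, the operator $[b_1,h]$ is a multiple of a compression of the commutator of $h$ with the Hilbert transform. By Peller's theorem [19], that commutator has trace norm

$$\lesssim\iint\frac{|h(x+y)-2h(x)+h(x-y)|}{y^2}\,dx\,dy\lesssim\Big(\int|h|\int|h''|\Big)^{1/2}.$$

A partition of unity and the Cauchy-Schwarz inequality give, for general $h$,

$$\|[b_1,h]\|_1\lesssim\|h\|_\bullet^{1/2}\|h\|_{2,1}^{1/2}. \tag{A2}$$

In particular, $h\mapsto[b_1,h]$ is bounded from $\mathcal S$ to the trace class.

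*Part (i).* Let $\Delta\chi=\chi(\infty)-\chi(-\infty)$. In Fourier space the kernel of $b_1^{-1}[b_1,\chi]$ has diagonal $\Delta\chi\,b_1'(k)/2\pi ib_1(k)$. The symbol $b_1(k)$ runs from $e^{-i\pi a}$ to $e^{i\pi a}$. It is real only at $k=0$, where it is positive. Hence the trace is $a\Delta\chi$.

Differentiating in $\tau$ gives the Helton-Howe type identity [18]
$$\det(b_1^{-1}e^{-\tau\chi}b_1e^{\tau\chi})=e^{\tau a\Delta\chi}.$$
Since $T[e^\chi\psi]=e^{-\chi}T[\psi]e^\chi$, multiplicativity of the determinant proves (i).

*Part (iv).* Write $T=u(b_1+\bar hb_2h)u$, where $h=v/u$, $|h|\le1$ and $u\ge1/\sqrt2$. From (8),

$$|b_1|^2=\frac{\cosh\pi k+\cos\pi(2a-w)}{\cosh\pi k+\cos\pi w}>1,\qquad|b_2|^2=\frac{\cosh\pi k-\cos\pi(2a-w)}{\cosh\pi k-\cos\pi w}<1.$$

Suppose that $(b_1+\bar h_nb_2h_n)f_n\to0$ for unit vectors $f_n$, with $h_n$ bounded in $C^2$. Then $\|b_1f_n\|\le1+o(1)$, so the Fourier weight of $f_n$ leaves every bounded interval. Hence $Kf_n\to0$ and $(1+\partial_x)^{-1}f_n\to0$.

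The kernel of $[b_2,h_n]$ and its first derivatives are uniformly $O(e^{-c|x-x'|})$. So $[b_2,h_n](1+\partial_x)$ is uniformly bounded, and $[b_2,h_n]f_n\to0$. It follows that $(1+|h_n|^2)b_1f_n\to0$, which contradicts $|b_1|>1$. The same argument applies to the adjoint, which proves (iv).

## Appendix B: Proof of Proposition 1(ii)

With $c=\cos\alpha$, the algebra $\mathfrak o$ has the basis [15]

$$\mathsf h_k=c^k\sigma^z\ \ (k\ge0),\qquad\mathsf e_k=-c^{k-1}\sin\alpha\,\sigma^+,\quad\mathsf f_k=c^{k-1}\sin\alpha\,\sigma^-\ \ (k\ge1).$$

Here $2Y_1=\mathsf h_1+\mathsf e_1-\mathsf f_1$ and $[\mathsf e_j,\mathsf f_k]=\mathsf h_{j+k}-\mathsf h_{j+k-2}$. Let $\mathfrak h$ be the span of the $\mathsf h_k$. Let $\mathcal M$ be the universal $\mathfrak o$-module generated by a vector $\Sigma$ with

$$Y_0\Sigma=0,\qquad(Y_1+a)(Y_1+a-1)\Sigma=0. \tag{B1}$$

**Lemma 3.** A linear functional on $\mathcal M$ that vanishes on $\mathfrak h\mathcal M$ is determined by its value on $\Sigma$.

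*Proof.* The operator $Y_0$ acts diagonally on $\mathcal M$, and the functional vanishes on nonzero weights. It therefore suffices to show that the weight-zero space is $U(\mathfrak h)\Sigma$.

Filter $\mathfrak o$ by the index $k$. The associated graded algebra is $\mathbb C\mathsf h_0\ltimes(\mathfrak{sl}_2\otimes t^{-1}\mathbb C[t^{-1}])$. In the graded module, (B1) gives $(\mathsf h_1+\mathsf e_1-\mathsf f_1)^2\Sigma=0$. Each of the five weight components of this square must annihilate $\Sigma$. Because $\mathsf h+\mathsf e-\mathsf f$ is nilpotent, these components span the $\mathfrak{sl}_2$ multiplet of $\mathsf e_1^2$.

We now use two standard facts [20]. First, the quotient of $U(\mathfrak{sl}_2\otimes t^{-1}\mathbb C[t^{-1}])$ by the left ideal generated by this multiplet is the level-one vacuum module of affine $\mathfrak{sl}_2$. Second, by the Frenkel-Kac construction, the weight-zero space of that module is spanned by monomials in the $\mathsf h_k$. The graded module of $\mathcal M$ is a quotient of the vacuum module, so induction on the degree proves the claim. ∎

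*The chain.* By (3), $\mathfrak o$ acts on local operators through commutators. By (4), $\Sigma\mapsto S$ defines a module map from $\mathcal M$.

An element of $\mathfrak h$ acts as the commutator with a finite-range sum that commutes with $A_0$. On a long ring this sum preserves $\ker A_0$, which is spanned by the $N$ uniform states. Being of finite range, it cannot connect two of them. So $|0\rangle$ is both a left and a right eigenvector, and $\langle0|\cdot|0\rangle$ vanishes on $\mathfrak h\mathcal M$. It equals $1$ on $\Sigma$.

*The determinant.* Consider the $SL_2$-valued functions $G$ with entries in $\mathcal S$ that are diagonal at $x=\pm\infty$. Define the analytic function

$$\Phi(G)=\Big[\frac{G_{11}(-\infty)}{G_{11}(\infty)}\Big]^a\det\big(b_1^{-1}\,{\uparrow}^\dagger G^{-1}\mathcal BG{\uparrow}\big),$$

with the branch continued from $G=1$. Let $Y\in\mathfrak o$ act by $(Y\Phi)(G)=\partial_\tau\Phi(e^{-\tau Y}G)|_{\tau=0}$. Then $Y_0\Phi=0$, because $\sigma^z$ commutes with $\mathcal B$.

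The matrix $\Pi=Y_1+\frac12$ projects onto $(1,-p)^T$. Using $\sinh(x-x')=(p^2-p'^2)/2pp'$ in (7), one finds $(1-\Pi)\mathcal B\Pi=0$. One also finds that $\Pi\mathcal B(1-\Pi)$ has the rank-one kernel

$$\frac{2\sin\pi a}\pi\,\frac{p^{1-w}\,p'^{\,w}}{(1+p^2)(1+p'^2)}\,(1,-p)^T(p',1).$$

Thus $e^{-\tau Y_1}\mathcal Be^{\tau Y_1}=\mathcal B+(e^{-\tau}-1)\Pi\mathcal B(1-\Pi)$, and the determinant is affine in $e^{-\tau}$. Including the prefactor,
$$\Phi(e^{\tau Y_1}G)=C_1e^{a\tau}+C_2e^{(a-1)\tau}.$$
So $\Phi$ satisfies (B1). By the proof of part (i), $\Phi(Ge^{\mathsf h})=\Phi(G)$ for $\mathsf h\in\mathfrak h$. Evaluation at $G=1$ therefore vanishes on $\mathfrak h\mathcal M$, and it equals $1$ on $\Sigma$.

*Conclusion.* By Lemma 3 the two functionals coincide. Multiply the Hamiltonian by a complex parameter $\kappa$, and let $G_\kappa(t)$ be the propagator of (6). Then $m$ and $\Phi(G_\kappa(t))$ have the same Dyson series in $\kappa$.

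The determinant is entire in $\kappa$. So is $m$, because the commutator series of a local observable in a finite-range chain converges for all complex times [21]. That estimate is termwise and allows bounded time-dependent couplings. Setting $\kappa=1$ proves (ii).

## Appendix C: Proof of Proposition 1(iii)

The determinant is analytic in $w$ for $\max(0,2a-1)<{\rm Re}\,w<1$, since the estimates of Appendix A are locally uniform there. An imaginary shift of $w$ is a conjugation by a phase $e^{ikx}$. So the determinant does not depend on $w$, and we may set $w=a$. Then $b_1$ is real and unitary.

For $0<\lambda<1$, let $\varepsilon=|\boldsymbol\Omega|$ and $\varepsilon_\pm=1\pm\lambda$. Define
$$\Gamma=\frac{\varepsilon+\varepsilon_-}{\varepsilon+\varepsilon_+},\qquad e^{2y}=\frac{\varepsilon-\varepsilon_-}{\varepsilon_+-\varepsilon}.$$
Then $p^2=\Gamma e^{2y}$, and the equilibrium state has

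$$u^2=\frac{(\varepsilon+\varepsilon_-)(\varepsilon+\varepsilon_+)}{4\varepsilon},\qquad v^2=\frac{(\varepsilon-\varepsilon_-)(\varepsilon_+-\varepsilon)}{4\varepsilon}.$$

Let primes denote values at $x'$. Direct substitution gives

$$uu'+vv'\frac p{p'}=\frac{\varepsilon+\varepsilon'}{2\sqrt{\varepsilon\varepsilon'}}\sqrt{\frac\Gamma{\Gamma'}}.$$

Since $e^{2x}$ is a Möbius function of $\varepsilon^2$ and $e^{2y}$ is a Möbius function of $\varepsilon$,

$$\frac{\sqrt{dx\,dx'}}{\sinh(x-x')}=\frac{2\sqrt{\varepsilon\varepsilon'}}{\varepsilon+\varepsilon'}\,\frac{\sqrt{dy\,dy'}}{\sinh(y-y')}.$$

Hence
$$T=\Gamma^{(1-a)/2}\,V^{-1}b_1V\,\Gamma^{-(1-a)/2},$$
where $V$ is the real unitary change of variable from $x$ to $y$.

We have $\Gamma(-\infty)/\Gamma(\infty)=1-\lambda^2$. By the proof of part (i), the conjugation contributes the factor $(1-\lambda^2)^\beta$. The remaining operator $b_1^{-1}V^{-1}b_1V$ is real and orthogonal, so its determinant is $\pm1$. Continuity from $\lambda=0$ fixes the sign as $+1$.

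## Appendix D: Proof of Lemma 2

We use the superadiabatic expansion [22]. Let $\boldsymbol\Omega=(P,0,-s)$, let a dot denote $\partial_s$, and put $\mathbf n_0=\hat{\boldsymbol\Omega}$. Define

$$\mathbf n_{k+1}^\perp=\frac{\boldsymbol\Omega\times\dot{\mathbf n}_k}{2E^2},\qquad\mathbf n_{k+1}=\mathbf n_{k+1}^\perp+\hat{\boldsymbol\Omega}\int_{-\infty}^s\dot{\hat{\boldsymbol\Omega}}\cdot\mathbf n_{k+1}^\perp\,ds'.$$

The integral ensures that $\hat{\boldsymbol\Omega}\cdot\dot{\mathbf n}_k=0$, so $\dot{\mathbf n}_k=2\mathbf n_{k+1}\times\boldsymbol\Omega$. The first correction is $\mathbf n_1=(0,P,0)/2E^3$. For $k\ge1$, $\mathbf n_k$ is homogeneous of degree $-2k$, is smooth on the cone $s\le2P$ away from the origin, and vanishes at $P=0$.

The remainder $\mathbf r=\mathbf n^{\rm LZ}-\sum_{k\le M}\mathbf n_k$ obeys $\dot{\mathbf r}=2\mathbf r\times\boldsymbol\Omega-\dot{\mathbf n}_M$ and vanishes at $s=-\infty$. The homogeneous evolution is a rotation, so
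$$|\mathbf r|\le\int_{-\infty}^s|\dot{\mathbf n}_M|\,ds'\lesssim PE^{-2M-1}.$$
Differentiating the equation for $\mathbf r$ shows that each $P\partial_P$ costs at most a factor $E^2$ and each $\partial_s$ at most a factor $E$. Taking $M$ large proves (12). Integrating the Bloch equation from $s=-1$ over a bounded interval then proves (13).

Finally, fix $s_1<0$ and consider the solution (11) on the line $s=s_1+i\tau$, $\tau\ge0$. There $|\arg y|\le\pi/4$, and the asymptotic form $D_\kappa(y)\sim y^\kappa e^{-y^2/4}$ [23] shows that $\psi$ decays exponentially in $\tau$. The differential equation gives $\partial_\tau(\psi^\dagger\sigma^z\psi)=2s_1|\psi|^2$. Therefore

$$\psi^\dagger\sigma^z\psi\big|_{s_1}=2|s_1|\int_0^\infty|\psi|^2\,d\tau>0.$$

Continuity gives $n_z^{\rm LZ}\ge0$ at $s=0$. ∎
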